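\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uv}{{\boldsymbol{v}}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\call}{\mathcal{L}}

\title{Hitting Probabilities of Branching Random Walks:\\ Heavy Tails Are the Worst Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

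\begin{document}
\maketitle

\begin{abstract}
We prove a converse to the first moment bound for branching random walks with finite offspring variance. If a set holds $N$ particles of generation $n$ on average, then it is hit with probability at least $c\log(1+N)/n$. The set and the displacement law are arbitrary, and $c$ depends only on the branching mechanism. Multi-type walks with dependent siblings are included. In the single-type case we show that the order of the bound is optimal for all $n$ and $N$, and we find the best constant as $N\to0$. It is the constant in Durrett's limit law for heavy-tailed displacements. If the displacements have a density on $\RR^d$, then every Borel set with $N\ge n\log n$ is hit with probability bounded away from zero. No tail assumption is used in any of these results.
\end{abstract}

\section{Introduction}

The extremes of a supercritical branching random walk have mostly been studied in two regimes. For light-tailed displacements, the rightmost particle travels at linear speed \cite{Big76} with a logarithmic delay \cite{McD,HS,ABR}. Its centred position and the point process around it converge in law \cite{Aid,Mad}. Related results in higher dimensions can be found in \cite{Mal,BCMZ}.

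For regularly varying displacements, Durrett \cite{Dur} showed that a single large jump produces the maximum. The extremal point process was obtained by Bhattacharya, Hazra and Roy \cite{BHR1,BHR2}. Bhattacharya, Maulik, Palmowski and Roy \cite{BMPR}, whose work is our starting point, treated several types with dependent displacements. Further classes of tails are covered in \cite{DG,BDGP,BHM,CH}.

The two regimes have different mechanisms and different proofs, but they share one feature. For Gaussian and for regularly varying displacements alike, the \emph{mean} number of particles beyond the typical position of the maximum is of order $n$. So the first moment overestimates the hitting probability by a factor $n$. In the Gaussian case this factor comes from a ballot theorem. In the heavy-tailed case it counts the generations in which the large jump may occur. The same factor appears in Kolmogorov's estimate for a critical Galton--Watson process. It is natural to ask whether one principle lies behind all three, and whether some other law or some other target can make the first moment more misleading still.

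This article answers both questions. Let $N$ be the mean number of particles of generation $n$ in a given set. Theorem~\ref{thm:main} states that
\begin{equation}\label{eq:intro}
c\,\min\Big\{1,\frac{\log(1+N)}{n}\Big\}\ \le\ \PP(\text{generation $n$ hits the set})\ \le\ \min\{1,N\}.
\end{equation}
This holds for every measurable set and every displacement law on any abelian group, with $c$ depending only on the branching mechanism. It applies to the multi-type model of \cite{BMPR} with finite offspring variances, and none of the tail assumptions made there is needed.

For single-type walks we go further. Theorem~\ref{thm:sharp} shows that the lower bound in \eqref{eq:intro} has the optimal order for every pair $(n,N)$, and identifies the optimal constant for rare sets. That constant is the one in Durrett's theorem. In this sense no mechanism clusters rare particles more strongly than a single large jump. Theorem~\ref{thm:density} shows that the logarithmic dependence on $N$ disappears when the displacements have a density. Then $n\log n$ particles on average suffice to hit any Borel set with probability bounded below.

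The closest earlier arguments are those of McDiarmid \cite{McD} and of Addario-Berry and Reed \cite{ABR}. They use the cycle lemma (see \cite{Spi}) to select paths that stay on one side of a straight line, and then apply the second moment method. The target there is a half-line, and exponential moments are assumed. For general targets, the second moment method with weights is the capacity method of Lyons \cite{Lyo} and Pemantle and Peres \cite{PP}. It reduces the problem to finding weights of small energy. Far outside the range of a light-tailed walk, the first moment itself has the right order \cite{BR}. We know of no earlier bound that is accurate to a polynomial factor for all laws and all sets.

Our contribution is a choice of weights that works for every target. We replace the position of a particle by the conditional mean number of its descendants in the target. We rotate each path cyclically, favouring the rotations that start where this conditional mean is large. The energy is then bounded by the Cauchy--Schwarz inequality, with the same conditional means serving as likelihood ratios. The proof of \eqref{eq:intro} uses no estimate on random walks.

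Section~\ref{sec:back} gives definitions and recalls two classical results. Section~\ref{sec:frame} describes the model and states the theorems. Section~\ref{sec:sketch} reduces the main theorem to three lemmas, and Section~\ref{sec:proofs} contains the proofs.

\section{Background}\label{sec:back}

\subsection{Cyclic Events}

Let $E$ be a measurable space, whose elements we call labels. For $x\in E^n$ and $1\le i\le n$, put
\[
\sigma^i x=(x_{i+1},\dots,x_n,x_1,\dots,x_i).
\]

\begin{defn}[Cyclic event]
A measurable set $A\subset E^n$ is \emph{cyclic} if $\sigma^iA=A$ for all $i$.
\end{defn}

\begin{example}
If $E$ is a measurable abelian group, then $\{x_1+\dots+x_n\in B\}$ is cyclic for every measurable $B$. So is any event that depends only on the empirical measure of the labels. If $E$ is any measurable group, then $\{x_1\cdots x_n\in B\}$ is cyclic whenever $B$ is invariant under conjugation. This covers returns to the identity, and conditions on the spectrum of a product of matrices.
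\end{example}

\subsection{Two Classical Estimates}

Let $Z_j$ be the size of generation $j$ in a Galton--Watson tree with offspring variable $\nu$ and mean $m$. When $m>1$, write $W=\lim_j m^{-j}Z_j$ and
\begin{equation}\label{eq:kappa}
\kappa_n=\sum_{j=0}^{n-1}m^{-j}\,\PP(Z_j>0),\qquad \kappa=\lim_{n\to\infty}\kappa_n .
\end{equation}
We use the following facts only to discuss sharpness.

\begin{propn}\label{prop:classical}
\begin{enumerate}
\item[(a)] {\rm(Kolmogorov; Kesten, Ney and Spitzer \cite{KNS}.)} If $m=1$ and $\mathrm{Var}(\nu)\in(0,\infty]$, then $n\,\PP(Z_n>0)\to2/\mathrm{Var}(\nu)$.
\item[(b)] {\rm(Durrett \cite{Dur}.)} Let $m>1$ and $\EE\nu^2<\infty$. Let the displacements be i.i.d.\ copies of a symmetric variable $X$ whose tail is regularly varying with index $-\alpha<0$. Choose $b_n$ with $m^n\PP(X>b_n)\to1$. Then, for $x>0$, the probability that generation $n$ hits $(b_nx,\infty)$ tends to $1-\EE\exp(-\kappa Wx^{-\alpha})$.
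\end{enumerate}
\end{propn}

In (b), the mean number of particles in $(b_nx,\infty)$ is asymptotic to $nx^{-\alpha}$.

\section{Framework}\label{sec:frame}

\subsection{Model}

Let $\lambda$ be a $\sigma$-finite measure on $E$. Each particle carries a label, which may record both its type and its displacement. The root has a fixed label $o$. The labels of the children of a particle with label $z$ form a point process $\call_z$ on $E$, and different particles reproduce independently. We write $\call_z(f)$ for the sum of $f$ over the points of $\call_z$.

\begin{ass}[Assumptions on the branching mechanism]\label{ass}
There are finite constants $C_0,C_1\ge1$ and a measurable function $a:E^2\to[C_0^{-1},C_0]$ such that, for all $z\in E$ and all measurable $f\ge0$,
\begin{enumerate}
\item[(B1)] $\displaystyle \EE\,\call_z(f)=\int f(y)\,a(z,y)\,\lambda(dy)$;
\item[(B2)] $\displaystyle \EE\big[\call_z(f)^2\big]\le C_1\Big(\EE\,\call_z(f^2)+\big(\EE\,\call_z(f)\big)^2\Big)$.
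\end{enumerate}
\end{ass}

\begin{example}[The multi-type model of \cite{BMPR}]\label{ex:multi}
There are finitely many types, and the mean matrix $(\mu_{p,q})$ has positive entries. Displacements are independent of the offspring numbers. A child of type $q$ has a displacement with marginal law $\gamma_q$, and the displacements of siblings may be dependent. Take labels $(q,x)$, and set
\[
\lambda=\sum_q\delta_q\otimes\gamma_q,\qquad a\big((p,x),(q,y)\big)=\mu_{p,q}.
\]
Then (B1) holds. If the offspring numbers have finite variances, (B2) follows from $\call_z(f)^2\le\call_z(1)\,\call_z(f^2)$. Neither constant depends on the displacement laws.
\end{example}

\begin{example}[The independent model]\label{ex:iid}
The tree is a single-type Galton--Watson tree with $m>1$ and $\EE\nu^2<\infty$. The labels are i.i.d.\ with an arbitrary law $\mu$, and are independent of the tree. Here $\lambda=m\mu$, $a\equiv1$, $C_0=1$ and $C_1=\max\{1,\beta\}$, where $\beta=\EE[\nu(\nu-1)]/m^2$.
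\end{example}

For a particle $\uv$ of generation $|\uv|=n$, let $\xi_\uv\in E^n$ list the labels along its ancestral line, in generations $1,\dots,n$. When the labels include displacements, $S_\uv$ denotes their sum along this line. For $A\subset E^n$, put
\[
Z_n(A)=\#\{\uv:\ |\uv|=n,\ \xi_\uv\in A\}.
\]
By (B1), $\EE Z_n(A)=\Lambda_n(A)$, where
\[
\Lambda_n(dx)=a(o,x_1)\,a(x_1,x_2)\cdots a(x_{n-1},x_n)\,\lambda^{\otimes n}(dx).
\]

\subsection{Results}

\begin{thm}\label{thm:main}
Under Assumptions~\ref{ass} there is $c>0$, depending only on $C_0$ and $C_1$, such that for every $n\ge1$ and every cyclic $A\subset E^n$,
\[
\PP\big(Z_n(A)>0\big)\ \ge\ c\,\min\Big\{1,\ \frac{\log\big(1+\EE Z_n(A)\big)}{n}\Big\}.
\]
\end{thm}

The remaining results concern the independent model, with the offspring law fixed. For $0<N\le m^n$, define
\[
p_n(N)=\inf\big\{\PP(Z_n(A)>0):\ \EE Z_n(A)=N\big\},
\]
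where the infimum is over all label spaces, all laws $\mu$ and all cyclic events $A$.

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item[(i)] There are $0<c<C<\infty$ such that, for all $n\ge1$ and $0<N\le m^n$,
\[
c\,\frac{\log(1+N)}{n}\le p_n(N)\le C\,\frac{\log(1+N)}{n}.
\]
\item[(ii)] With $\kappa_n$ as in \eqref{eq:kappa},
\[
\lim_{N\downarrow0}\ \sup_{n\ge1}\ \Big|\frac{n\,p_n(N)}{\kappa_nN}-1\Big|=0 .
\]
\end{enumerate}
\end{thm}

The upper bounds are attained by real-valued walks and half-lines. For $N\le1$ the example is the event that some step is large. For $N\ge1$ it is the event that every step takes its largest possible value. The second example relies on an atom of the displacement law, and a density rules out such behaviour.

\begin{thm}\label{thm:density}
Suppose that the displacement law $\mu$ has a density on $\RR^d$. There is $c>0$, depending only on $\mu$ and the offspring law, with the following property. For every $n\ge2$ and every Borel set $B\subset\RR^d$, with $N=\EE\,\#\{|\uv|=n:S_\uv\in B\}$,
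\[
\PP\big(S_\uv\in B\text{ for some }|\uv|=n\big)\ \ge\ c\,\min\Big\{1,\ \frac{N}{n\log n}\Big\}.
\]
\end{thm}

By Proposition~\ref{prop:classical}(b), or by \cite{Aid}, the factor $n\log n$ cannot be replaced by $o(n)$. We do not know whether it can always be replaced by $n$.

We record two consequences. In both, $B_n$ is a sequence of Borel sets and $N_n$ is the mean number of particles of generation $n$ in $B_n$. The first says that mean counts are realized after logarithmic shifts in time and space. For half-lines and light tails, results of this kind go back to \cite{Big77,McD}.

\begin{cor}\label{cor:log}
Let $\mu$ be any law on a separable Banach space. There is $C<\infty$ such that the following holds, with $j=\lceil C\log n\rceil$, whenever $N_n\ge1$ for all $n$. Conditionally on survival, with probability tending to one, at least $N_n$ particles of generation $n+j$ lie within distance $Cj$ of $B_n$.
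\end{cor}

The second turns Durrett's limit law into a bound for all sets.

\begin{cor}\label{cor:stable}
Let $\mu$ be an isotropic $\alpha$-stable law on $\RR^d$, with $0<\alpha<2$. If $N_n/n\to t\in(0,\infty)$, then
\[
\liminf_{n\to\infty}\PP\big(S_\uv\in B_n\text{ for some }|\uv|=n\big)\ \ge\ 1-\EE\,e^{-\kappa tW}.
\]
\end{cor}

For $d=1$, Proposition~\ref{prop:classical}(b) gives equality for half-lines. Thus, among Borel sets with the same mean count, half-lines are asymptotically the hardest to hit.

\begin{remark}
None of the hypotheses of Theorem~\ref{thm:main} can simply be omitted.
\begin{enumerate}
\item[(a)] \emph{Cyclic invariance.} In the independent model, an event of probability $m^{-n}$ that depends only on the first label has mean count $1$. It is hit with probability at most $m^{1-n}$.
\item[(b)] \emph{Finite variance.} Let the labels be Bernoulli with mean $1/m$, and let $A=\{(1,\dots,1)\}$. The mean count is $1$. If $\EE\nu^2=\infty$, then the hitting probability is $o(1/n)$ by Proposition~\ref{prop:classical}(a). In particular, the Kesten--Stigum condition is not enough.
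\item[(c)] \emph{Positivity of $a$.} Take two types, Poisson offspring numbers with $\mu_{1,1}=1/2$, $\mu_{1,2}=1$, $\mu_{2,1}=0$, $\mu_{2,2}=2$, and a root of type $1$. For even $n$, the event that exactly $n/2$ labels are of type $1$ has mean count $1/2$. It is hit with probability at most $2^{-n/2}$.
\end{enumerate}
\end{remark}

\section{Sketch of Proof of Theorem \ref{thm:main}}\label{sec:sketch}

For a measurable $F:E^n\to[0,\infty)$, set $F_n=F$ and
\[
F_k(x_1,\dots,x_k)=\int F_{k+1}(x_1,\dots,x_k,y)\,a(x_k,y)\,\lambda(dy),\qquad 0\le k<n,
\]
where $x_0=o$. Thus $F_k$ is the expected total weight of the descendants in generation $n$ of a particle with the given history. We call $F_0=\int F\,d\Lambda_n$ the \emph{mass} of $F$. Its \emph{energy} is
\[
\En(F)=\sum_{k=0}^ne_k(F),\qquad e_0(F)=F_0^2,\qquad e_k(F)=\int F_k^2\,d\Lambda_k .
\]
The first step is the weighted second moment method, as in \cite{Lyo,PP}.

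\begin{lemma}\label{lem:energy}
If $F$ vanishes outside $A$, $F_0>0$ and $\En(F)<\infty$, then
\[
\PP(Z_n(A)>0)\ge\frac{F_0^2}{(1+2C_1)\,\En(F)} .
\]
\end{lemma}

The second step bounds the energy of a sum of rotated weights. Positions are read modulo $n$, with representatives in $\{1,\dots,n\}$. For positions $s$ and $t$, let $(s,t]$ be the cyclic arc $\{s+1,\dots,t\}$, which is empty if $s=t$. For an arc $U$, write
\[
\Lambda_U(dx_U)=\prod_{l\in U}a(x_{l-1},x_l)\,\lambda(dx_l).
\]
In this formula $x_0$ means $x_n$, and the coordinates outside $U$ are held fixed.

\begin{lemma}\label{lem:rot}
Let $w_1,\dots,w_n\ge0$ be measurable functions on $E^n$, and let $F(y)=\sum_{i=1}^nw_i(\sigma^{-i}y)$. Then
\[
C_0^{-4}\sum_i\int w_i\,d\Lambda_n\le F_0\le C_0^{4}\sum_i\int w_i\,d\Lambda_n .
\]
Fix $1\le k\le n$. For each $i$, let $h_i\ge0$ be a measurable function on $E^n$ that is positive wherever $w_i$ is. Suppose that $\int h_i\,d\Lambda_{(i+k,i]}\le C_0^2$ for all values of the other coordinates. Then
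\[
e_k(F)\le C_0^6\,n\sum_{i=1}^n\int_{\{w_i>0\}}\frac{w_i^2}{h_i}\,d\Lambda_n .
\]
\end{lemma}

The third step is the choice of the weights. Let $A$ be cyclic, with $N=\Lambda_n(A)\in(0,\infty)$. Put $V_i=(\one_A)_i$. This is the conditional mean number of descendants in $A$ given the first $i$ labels, so $V_0=N$ and $V_n=\one_A$. Let $A^\circ$ be the set of $x\in A$ at which all the $V_i$ lie in $(0,\infty)$. Then $\Lambda_n(A\setminus A^\circ)=0$. On $A^\circ$ define
\begin{equation}\label{eq:D}
D_i=\sum_{s=1}^iV_s+N\sum_{s=i+1}^nV_s\quad(0\le i\le n),
\qquad\text{and put}\qquad
J=\int_{A^\circ}\sum_{i=1}^n\frac{V_i}{D_i}\,d\Lambda_n .
\end{equation}
The rotation $\sigma^i$ receives the weight $V_i/D_i$. When $N=1$ these weights sum to one, and they are largest where $V_i$ is largest. The classical cycle lemma would instead give all the weight to the time at which a random walk attains its maximum.

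\begin{lemma}\label{lem:flow}
There is a function $F\ge0$ that vanishes outside $A$ and satisfies $F_0=1$ and $\En(F)\le1+C_0^{14}\,n/J$. Moreover, $J\ge\log(1+N)$.
\end{lemma}

Lemmas~\ref{lem:energy} and \ref{lem:flow} give
\begin{equation}\label{eq:J}
\PP(Z_n(A)>0)\ \ge\ c\,\min\{1,J/n\}\ \ge\ c\,\min\{1,\log(1+N)/n\},
\end{equation}
with $c=(1+2C_1)^{-1}(1+C_0^{14})^{-1}$. This is Theorem~\ref{thm:main} for $0<N<\infty$. The case $N=0$ is trivial. If $N=\infty$, apply \eqref{eq:J} to the cyclic sets $A\cap E_r^n$, where $E_r\uparrow E$ and $\lambda(E_r)<\infty$.

\section{The Proofs}\label{sec:proofs}

\subsection{The Universal Bound}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
The sequence $Y_k=\sum_{|\uv|=k}F_k(\xi_\uv)$ is a martingale with $Y_0=F_0$. Given the first $k$ generations, $Y_{k+1}$ is a sum of independent terms, one for each particle of generation $k$. Bounding the variance of each term by (B2), we get
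\[
\EE(Y_{k+1}-Y_k)^2\le C_1\big(e_{k+1}(F)+e_k(F)\big).
\]
Hence $\EE Y_n^2\le(1+2C_1)\En(F)$. Finally, $\PP(Z_n(A)>0)\ge\PP(Y_n>0)\ge(\EE Y_n)^2/\EE Y_n^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rot}]
For $i<n$, the ratio of the densities of $\Lambda_n$ at $\sigma^ix$ and at $x$ is
\begin{equation}\label{eq:ratio}
\frac{a(o,x_{i+1})\,a(x_n,x_1)}{a(o,x_1)\,a(x_i,x_{i+1})}\in[C_0^{-4},C_0^4].
\end{equation}
For $i=n$ the ratio is $1$. This gives the bounds on $F_0$.

If $y=\sigma^ix$, then $y_l=x_{i+l}$. So integrating out $y_{k+1},\dots,y_n$ amounts to integrating over the arc $U_i=(i+k,i]$ against $\Lambda_{U_i}$. Therefore
\[
F_k(y_1,\dots,y_k)=\sum_{i=1}^n\int w_i\,d\Lambda_{U_i},
\]
where $(x_{i+1},\dots,x_{i+k})=(y_1,\dots,y_k)$ in the $i$th term. Apply the Cauchy--Schwarz inequality to the sum, and then to each integral:
\[
F_k^2\le n\sum_i\Big(\int h_i\,d\Lambda_{U_i}\Big)\Big(\int_{\{w_i>0\}}\frac{w_i^2}{h_i}\,d\Lambda_{U_i}\Big)
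\le C_0^2\,n\sum_i\int_{\{w_i>0\}}\frac{w_i^2}{h_i}\,d\Lambda_{U_i}.
\]
Now integrate against $\Lambda_k$. The $i$th term becomes an integral against $\Lambda_n(dy)$ with $y=\sigma^ix$, and \eqref{eq:ratio} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
For $s,t\in\{1,\dots,n\}$, let $h_{s,t}$ vanish outside $A^\circ$, and on $A^\circ$ put
\[
h_{s,t}=\begin{cases}V_t/V_s,& s\le t,\\ V_t/(NV_s),& s>t.\end{cases}
\]
We claim that, for all values of the other coordinates,
\begin{equation}\label{eq:h}
\int h_{s,t}\,d\Lambda_{(s,t]}\le C_0^2 .
\end{equation}
If $s\le t$, this follows from $\int V_t\,d\Lambda_{(s,t]}=V_s$. If $s>t$, the arc is $\{s+1,\dots,n\}\cup\{1,\dots,t\}$, and
\[
h_{s,t}\le\frac{V_t}{N}\cdot\frac{V_n}{V_s}\,\one_{\{0<V_s<\infty\}} .
\]
Bound the factor $a(x_n,x_1)$ in $\Lambda_{(s,t]}$ by $C_0^2\,a(o,x_1)$. Integrate first over $x_{s+1},\dots,x_n$, which turns $V_n$ into $V_s$. Then integrate over $x_1,\dots,x_t$, which turns $V_t$ into $N$. This proves \eqref{eq:h}.

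Let $w_i=\one_{A^\circ}V_i/D_i$, and define $F$ as in Lemma~\ref{lem:rot}. Since $A$ is cyclic, $F$ vanishes outside $A$. Also $0<J\le nN$ and $C_0^{-4}J\le F_0<\infty$. For each $k$, apply Lemma~\ref{lem:rot} with $h_i=h_{i+k,i}$. As $k$ runs from $1$ to $n$, the position $i+k$ takes every value once. On $A^\circ$ we have
\[
\sum_{s=1}^n\frac1{h_{s,i}}=\frac{D_i}{V_i}=\frac1{w_i}.
\]
It follows that
\[
\sum_{k=1}^ne_k(F)\le C_0^6\,n\sum_i\int w_i\,d\Lambda_n=C_0^6\,nJ .
\]
So $F/F_0$ has mass $1$ and energy at most $1+C_0^{14}n/J$.

It remains to bound $J$. If $N\le1$, then $D_i\le V_1+\dots+V_n$, and so $J\ge N\ge\log(1+N)$. If $N>1$, then $D_{i-1}-D_i=(N-1)V_i$ and $D_0=ND_n$. Hence
\[
(N-1)\sum_{i=1}^n\frac{V_i}{D_i}=\sum_{i=1}^n\Big(\frac{D_{i-1}}{D_i}-1\Big)\ge\sum_{i=1}^n\log\frac{D_{i-1}}{D_i}=\log N .
\]
Since $\log N\ge1-1/N$, we obtain
\[
J\ge\frac{N\log N}{N-1}\ge\log N+\frac1N\ge\log(1+N).\qedhere
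\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Heavy Tails Are the Worst Case}

From now on we work in the independent model.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Upper bounds.} Let the labels be Bernoulli with mean $p$.

For $N\le1$, let $A$ be the event that some label equals $1$. Choose $p$ so that $s:=1-(1-p)^n$ equals $Nm^{-n}$. Then $np\le-\log(1-s)\le s/(1-s)$. If $A$ is hit, some particle with label $1$ has a descendant in generation $n$, possibly itself. Hence
\[
p_n(N)\le\sum_{k=1}^nm^kp\,\PP(Z_{n-k}>0)=\kappa_nm^np\le\frac{\kappa_nN}{n\,(1-N/m)} .
\]
This gives the upper bound in (ii), and the one in (i) for $N\le1$.

For $N\ge1$, let $A=\{(1,\dots,1)\}$, and choose $p$ so that $b:=mp$ equals $N^{1/n}$. Let $q_k$ be the probability that some line of length $k$ carries only the label $1$. For $u\in[0,1]$ we have $1-(1-u)^\nu\le\nu u-u^2\one_{\{\nu\ge2\}}$. With $\gamma=\PP(\nu\ge2)>0$, this gives $q_{k+1}\le bq_k-\gamma p^2q_k^2$. Therefore
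\[
\frac1{q_{k+1}}\ge\frac1{bq_k}+\frac{\gamma}{m^2},
\qquad\text{and so}\qquad
\frac1{q_n}\ge\frac{\gamma}{m^2}\sum_{k=0}^{n-1}N^{-k/n}\ge\frac{\gamma}{m^2}\cdot\frac{n}{1+\log N}.
\]
This completes the upper bound in (i).

\medskip
\emph{Lower bounds.} The lower bound in (i) follows from Theorem~\ref{thm:main}, because $\log(1+N)\le n\log(1+m)$.

For (ii), fix $\varepsilon\in(0,1)$ and an integer $L$ with $\sum_{j>L}m^{-j}\le\varepsilon$. We shall choose $K\ge1$ large and then $\delta\in(0,1)$ small, both independent of $n$, $\mu$ and $A$. Let $A$ be cyclic with $0<N\le\delta$, and use the notation \eqref{eq:D}. For $x\in A^\circ$, let $\tau(x)$ be the first $i\ge1$ such that $V_i\ge KD_{i-1}$. It plays the role of the time of the large jump. Let $A_1\subset A^\circ$ be the set on which $\tau$ exists, and put $N_1=\Lambda_n(A_1)$.

\emph{Case 1: $N_1\le(1-\varepsilon)N$.} We have $D_i=D_{i-1}+(1-N)V_i$ and $D_n/D_0=1/N$. On $A^\circ\setminus A_1$ we also have $D_i\le(1+K)D_{i-1}$, so that
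\[
\sum_{i=1}^n\frac{V_i}{D_i}\ge\frac1{1+K}\sum_{i=1}^n\frac{V_i}{D_{i-1}}\ge\frac1{1+K}\sum_{i=1}^n\log\frac{D_i}{D_{i-1}}=\frac{\log(1/N)}{1+K}.
\]
Thus $J\ge\varepsilon N\log(1/\delta)/(1+K)$. By \eqref{eq:J}, the hitting probability is at least $\kappa N/n$ once $\delta$ is small enough in terms of $\varepsilon$ and $K$.

\emph{Case 2: $N_1>(1-\varepsilon)N$.} For $0\le j\le\min\{L,n-1\}$, we rotate so that position $\tau$ moves to position $n-j$. Define
\[
w_i^{(j)}(x)=\frac1n\,\one_{\{x\in A_1,\ i\equiv\tau(x)+j\ (\mathrm{mod}\ n)\}},\qquad
F^{(j)}(y)=\sum_{i=1}^nw^{(j)}_i(\sigma^{-i}y),\qquad F=\sum_jF^{(j)} .
\]
Then $F^{(j)}_0=N_1/n$. Also $F\le\one_A$, since at most one $j$ contributes for each $i$.

Let $1\le k\le n-j-1$. The arc $(i+k,i]$ is the union of the nonempty arc $(i+k,i-j]$ and the $j$ positions that follow it. Each of these $j$ positions carries the measure $m\mu$, of total mass $m$. So, by \eqref{eq:h}, the function $h_i=m^{-j}h_{i+k,i-j}$ is admissible in Lemma~\ref{lem:rot}. Wherever $w_i^{(j)}>0$ we have $i-j\equiv\tau$, and
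\[
\sum_{s\ne\tau}\frac1{h_{s,\tau}}\le\frac{D_{\tau-1}}{V_\tau}\le\frac1K .
\]
Together with $e_0(F^{(j)})\le\delta N/n$, this yields
\begin{equation}\label{eq:early}
\sum_{k=0}^{n-j-1}e_k(F^{(j)})\le\Big(\delta+\frac{m^j}{K}\Big)\frac Nn .
\end{equation}
For $k\ge n-j$ we have $F^{(j)}_k\le m^j$, and hence $e_k(F^{(j)})\le m^jN/n$. It follows that $\En(F)\le C_LN/n$. Here and below, $C_L$ denotes constants that depend only on $L$ and the offspring law.

Let $Y=\sum_{|\uv|=n}F(\xi_\uv)$. For $|\uv|=n$, let $n_j(\uv)\ge1$ be the number of particles of generation $n$ that have the same ancestor as $\uv$ in generation $n-j$. Let $Y_j(\uv)$ be the contribution to $Y$ of all the other particles. Since $F\le1$, we have $Y\le n_j(\uv)+Y_j(\uv)$. Therefore, with $0/0=0$,
\[
\PP(Y>0)=\sum_j\EE\sum_{|\uv|=n}\frac{F^{(j)}(\xi_\uv)}{Y}
\ge\sum_j\EE\sum_{|\uv|=n}F^{(j)}(\xi_\uv)\Big(\frac1{n_j(\uv)}-Y_j(\uv)\Big).
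\]
The sum $\sum_\uv1/n_j(\uv)$ counts the particles of generation $n-j$ with descendants in generation $n$. The labels are independent of the tree, so
\[
\EE\sum_{|\uv|=n}\frac{F^{(j)}(\xi_\uv)}{n_j(\uv)}=\frac{N_1}{n}\,m^{-j}\,\PP(Z_j>0).
\]
For the other term, sort pairs of particles by the generation $k$ of their last common ancestor. By the Cauchy--Schwarz inequality and \eqref{eq:early},
\[
\EE\sum_{|\uv|=n}F^{(j)}(\xi_\uv)\,Y_j(\uv)=\beta\sum_{k=0}^{n-j-1}\int F^{(j)}_kF_k\,d\Lambda_k\le C_L\Big(\delta+\frac1K\Big)^{1/2}\frac Nn .
\]
Summing over $j$, we get
\[
\PP(Z_n(A)>0)\ge\frac Nn\Big[(1-\varepsilon)(\kappa_n-\varepsilon)-C_L(\delta+1/K)^{1/2}\Big].
\]
Since $\kappa_n\ge1$, this is at least $(1-3\varepsilon)\kappa_nN/n$ for $K$ large and $\delta$ small. The two cases together prove (ii).
\end{proof}

\subsection{Displacements with a Density}

Let $X_1,X_2,\dots$ be i.i.d.\ with law $\mu$, with partial sums $S_k$ and natural filtration $(\calf_k)$. Fix a Borel set $B$ with $N=m^n\PP(S_n\in B)>0$. Let $\QQ$ be the law of $(X_1,\dots,X_n)$ conditioned on $S_n\in B$. Then
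\begin{equation}\label{eq:Q}
V_k=m^{n-k}\,\PP(S_n\in B\mid\calf_k),\qquad \QQ|_{\calf_k}=\frac{V_k}{N}\,\Lambda_k .
\end{equation}
Put $\Delta_k=\log(V_{k+1}/V_k)$.

Lemma~\ref{lem:flow} is most efficient when the mean count is at most $1$. We shall therefore steer particles to states with $V_k\le1$ before applying it. This is possible because, under $\QQ$, the process $\log V_k$ has no upward drift and cannot stand still.

\begin{lemma}\label{lem:incr}
There are an integer $\ell$ and a number $\eta>0$, depending only on $m$ and $\mu$, such that the following hold on $\{V_k\ge1\}$ for $0\le k<n$:
\begin{enumerate}
\item[(a)] $\QQ(\Delta_k\le-t\mid\calf_k)\le me^{-t}$ for all $t\ge0$;
\item[(b)] $\EE_\QQ[\Delta_k\mid\calf_k]\le0$;
\item[(c)] $\EE_\QQ[\min\{|\Delta_k|,1\}\mid\calf_k]\ge\eta$, provided that $n-k\ge\ell$.
\end{enumerate}
\end{lemma}

Part (c) needs a smoothing estimate. Write $\mu_G=\mu(\cdot\mid G)$, and let $\|\cdot\|$ be the total variation distance, taken as a supremum over sets.

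\begin{lemma}\label{lem:smooth}
For every $R<\infty$, we have $\|\mu_G^{*\ell}-\mu_G^{*(\ell-1)}*\delta_z\|\to0$ as $\ell\to\infty$, uniformly in $|z|\le R$ and in Borel sets $G$ with $\mu(G)\ge1/(2m)$.
\end{lemma}

\begin{proof}
The laws $\mu_G\le2m\mu$ form a tight family. By the triangle inequality, it is enough to show that $\|\mu_G^{*\ell}-\mu_G^{*\ell}*\delta_z\|\to0$ uniformly in $G$ and in $|z|\le1$.

By truncating the density of $\mu$, we find $M<\infty$, independent of $G$, with the following property. The density of $\mu_G$ dominates a function $0\le g\le M$ that is supported in $\{|x|\le M\}$ and has $\int g\ge1/2$. Let $\omega$ be the volume of the ball of radius $M+1$, and fix an integer $L\ge8M\omega$. For $1\le i\le L$, let $g_i$ be the translate of $g$ by $iz/L!$. Then
\[
\int\Big(\sum_ig_i\Big)^2\ge\frac{L^2}{4\omega},\qquad\sum_i\int g_i^2\le LM\le\frac{L^2}{8\omega}.
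\]
So $\int g_ig_{i'}\ge1/(8\omega)$ for some $i<i'$. Hence $\int\min\{g_i,g_{i'}\}\ge c_1:=1/(8M\omega)$.

Put $y=(i'-i)z/L!$. We have found a measure $\rho$ of mass $c_1$ with $\rho\le\mu_G$ and $\rho*\delta_y\le\mu_G$. In particular, $\mu_G\ge\rho*\frac12(\delta_0+\delta_y)$. We conclude as in the Mineka coupling \cite{Lin}. The law $\mu_G^{*\ell}$ is a mixture of translates of the law of $y\cdot\mathrm{Bin}(I,1/2)$, where $I$ has law $\mathrm{Bin}(\ell,c_1)$. So a translation by $y$ changes $\mu_G^{*\ell}$ by $O((c_1\ell)^{-1/2})$ in total variation. Finally, $z$ is an integer multiple of $y$, with multiplier at most $L!$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:incr}]
Given $\calf_k$, the remaining $n-k$ steps are conditioned to have their sum in $B-S_k$, and the corresponding mean count is $V_k$. So we may assume that $k=0$ and $N\ge1$. Write $\Delta=\Delta_0$, and let $\QQ_j$ be the law of the first $j$ steps under $\QQ$. The density of $\QQ_1$ with respect to $\mu$ is $me^{\Delta}$. This proves (a).

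Let $H_j$ be the relative entropy of $\QQ_j$ with respect to $\mu^{\otimes j}$. The difference $H_{j+1}-H_j$ is the mean relative entropy, with respect to $\mu$, of the law of one step given $j$ others. The steps are exchangeable under $\QQ$, and relative entropy is convex. Hence these differences increase with $j$. Since $H_0=0$ and $H_n=\log(m^n/N)\le n\log m$, we get
\begin{equation}\label{eq:H}
H_j\le j\log m,\qquad 0\le j\le n .
\end{equation}
In particular $\EE_\QQ\Delta=H_1-\log m\le0$, which is (b).

For (c), put $b=(1-1/m)/4$ and choose $R$ with $\mu(|x|>R)\le b$. Fix $\ell>4/b$ so large that the distance in Lemma~\ref{lem:smooth} is at most $1/4$. Suppose that $n\ge\ell$ and $\EE_\QQ\min\{|\Delta|,1\}<\eta$. We shall reach a contradiction for small $\eta$. Below, $o(1)$ refers to $\eta\to0$ and is uniform in $n$ and $B$.

Let $G\subset\RR^d$ be the set of first steps for which $|\Delta|\le\sqrt\eta$. Then $\QQ_1(G)\ge1-\sqrt\eta$. It follows that $\mu(G)=1/m+o(1)$ and $\|\QQ_1-\mu_G\|=o(1)$. By (a), the negative part of $\Delta$ has mean $o(1)$, and so $H_1\ge\log m-o(1)$. The relative entropy of $\QQ_\ell$ with respect to $\QQ_1^{\otimes\ell}$ equals $H_\ell-\ell H_1$, which is $o(1)$ by \eqref{eq:H}. Pinsker's inequality now gives
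\begin{equation}\label{eq:close}
\|\QQ_\ell-\mu_G^{\otimes\ell}\|=o(1).
\end{equation}

The density of $\QQ_\ell$ with respect to $\mu^{\otimes\ell}$ has the form $\varphi(S_\ell)$. Let $\Gamma=\{\varphi\ge\frac12\mu(G)^{-\ell}\}$. By Markov's inequality,
\begin{equation}\label{eq:Gamma}
\PP(S_\ell\in\Gamma)\le2\mu(G)^\ell .
\end{equation}
On $G^\ell\cap\{S_\ell\notin\Gamma\}$ we have $\QQ_\ell\le\frac12\mu_G^{\otimes\ell}$. So \eqref{eq:close} gives $\mu_G^{*\ell}(\Gamma)\ge3/4$ for small $\eta$. By the choice of $\ell$, we then have $\mu_G^{*(\ell-1)}(\Gamma-z)\ge1/2$ for all $|z|\le R$. For small $\eta$, the set $\{z\notin G:|z|\le R\}$ has $\mu$-measure at least $b$. Counting only the sequences with exactly one step outside $G$, we find
\[
\PP(S_\ell\in\Gamma)\ge\ell\,\mu(G)^{\ell-1}\,\frac b2>2\mu(G)^{\ell-1}.
\]
This contradicts \eqref{eq:Gamma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
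Constants may depend on $\mu$ and the offspring law. If $N\le2$, Theorem~\ref{thm:main} suffices. If $N>n^2$, we may shrink $B$ so that $N=n^2$, because the law of $S_n$ has no atoms. So assume that $2\le N\le n^2$.

\emph{Step 1: a martingale.} Let $T$ be the first $k$ with $V_k\le1$ or $V_k\ge eN$. Since $V_n\le1$, we have $1\le T\le n$. Put
\[
z_k=\big(2-\log(V_k/N)\big)_+,\qquad\bar z_k=\EE_\QQ[z_{k+1}\mid\calf_k].
\]
For $k<T$ we have $z_k>1$ and $z_{k+1}=(z_k-\Delta_k)_+$. Parts (a) and (b) of Lemma~\ref{lem:incr} then give $z_k\le\bar z_k\le(1+m)z_k$. Up to time $T$, define
\[
\alpha_0=\tfrac12,\qquad\alpha_{k+1}=\alpha_kz_k/\bar z_k,\qquad M_k=\alpha_kz_k .
\]
Then $M_{k\wedge T}$ is a $\QQ$-martingale with $M_0=1$ and $0\le M_k\le z_k/2$. On $\{V_T\ge eN\}$ we have $M_T\le1/2$, and therefore
\begin{equation}\label{eq:mass}
\EE_\QQ[M_T;\,V_T\le1]\ge\tfrac12 .
\end{equation}
Let $Y=\max_{k<T}(-\Delta_k)_+$. Then $M_T\le z_T\le2+2\log n+Y$, and $\QQ(Y>t)\le nme^{-t}$. Splitting according to whether $Y\le3\log n$, we get
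\begin{equation}\label{eq:second}
\EE_\QQ M_T^2\le(2+5\log n)\,\EE_\QQ M_T+\EE_\QQ\big[(2+2\log n+Y)^2;\,Y>3\log n\big]\le C\log n .
\end{equation}

\emph{Step 2: an occupation bound.} On $\{k<T\}$, expanding the square shows that
\begin{equation}\label{eq:decr}
\alpha_k\sqrt{z_k}-\EE_\QQ\big[\alpha_{k+1}\sqrt{z_{k+1}}\mid\calf_k\big]
=\frac{\alpha_{k+1}}{2\sqrt{z_k}}\Big(\EE_\QQ\big[(\sqrt{z_{k+1}}-\sqrt{z_k})^2\mid\calf_k\big]+\bar z_k-z_k\Big).
\end{equation}
Since $z_k>1$, we have $|\sqrt{z_{k+1}}-\sqrt{z_k}|\ge\min\{|\Delta_k|,1\}/\sqrt{8z_k}$. Also $\alpha_{k+1}\ge\alpha_k/(1+m)$. By Lemma~\ref{lem:incr}(c), the right side of \eqref{eq:decr} is thus at least $c\,\alpha_kz_k^{-3/2}$ when $k\le n-\ell$. It is nonnegative for every $k<T$. Sum over $k<T$ and take expectations. The left side telescopes to at most $\alpha_0\sqrt{z_0}$. For the at most $\ell$ values $k>n-\ell$ we use $\alpha_kz_k^{-3/2}\le1$. This gives
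\begin{equation}\label{eq:occ}
\EE_\QQ\sum_{k<T}\alpha_kz_k^{-3/2}\le C .
\end{equation}

\emph{Step 3: the weights.} Consider a history $x'=(x_1,\dots,x_T)$ with $0<V_T\le1$. The event that the remaining $n-T$ steps have their sum in $B-S_T$ is cyclic, and its mean count is $V_T$. Lemma~\ref{lem:flow} provides a function $F^{x'}$ supported on this event, with mass $1$ and
\[
\En(F^{x'})\le Cn/V_T .
\]
If $T=n$, take $F^{x'}=1$. The construction in that lemma is explicit, so $F^{x'}$ depends measurably on $x'$. Define
\[
F(x)=\one_{\{0<V_T\le1\}}\,\frac{M_TV_T}{N}\,F^{x'}(x_{T+1},\dots,x_n).
\]
This function vanishes unless $S_n\in B$. By \eqref{eq:Q} and \eqref{eq:mass}, $F_0\ge1/2$.

On $\{k<T\}$, the martingale property gives $F_k\le M_kV_k/N$, and $V_k/N=e^{2-z_k}$. By \eqref{eq:Q} and \eqref{eq:occ},
\[
\sum_{k=0}^n\int_{\{k<T\}}F_k^2\,d\Lambda_k\le\EE_\QQ\sum_{k<T}\alpha_k^2z_k^2e^{2-z_k}\le C .
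\]
The levels $k\ge T$ contribute, by \eqref{eq:Q} and \eqref{eq:second},
\[
\sum_{k=0}^n\int_{\{k\ge T\}}F_k^2\,d\Lambda_k=\EE_\QQ\Big[M_T^2\,\frac{V_T}{N}\,\En(F^{x'});\ V_T\le1\Big]\le\frac{Cn\log n}{N}.
\]
Hence $\En(F)\le C\big(1+(n\log n)/N\big)$, and Lemma~\ref{lem:energy} completes the proof.
\end{proof}

\subsection{The Corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
Let $Y$ be the number of particles of generation $n$ in $B_n$. Add to each label an independent uniform element of $\RR/\mathbb{Z}$. Consider the event that the displacements have their sum in $B_n$ and the new marks have their sum in a fixed arc of length $1/N_n$. It is cyclic, and its mean count is $1$. Given the original walk, it is hit with probability at most $\min\{1,Y/N_n\}$. Theorem~\ref{thm:main} therefore gives
\begin{equation}\label{eq:trunc}
\EE\min\{1,Y/N_n\}\ge c/n .
\end{equation}

Choose $R$ and $b$ with $1<b<m\,\mu(\|x\|\le R)$. Call a particle good if, for all large $i$, it has at least $b^i$ descendants $i$ generations later that are reached through steps of norm at most $R$. By the Kesten--Stigum theorem, the root is good with positive probability. So a good particle exists almost surely on survival. Put $C=\max\{R+1,\,4/\log b\}$. Then, almost surely on survival and for all large $n$, at least $n^2$ particles of generation $j$ lie within distance $Cj$ of the origin.

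For each such particle $\uv$, let $Y_\uv$ count its descendants in generation $n+j$ that lie in $S_\uv+B_n$. Given the first $j$ generations, the variables $\min\{1,Y_\uv/N_n\}$ are independent and take values in $[0,1]$. By \eqref{eq:trunc}, the sum of $n^2$ of them has mean at least $cn$. By Chebyshev's inequality, this sum exceeds $1$ with probability tending to one. In that case $\sum_\uv Y_\uv\ge N_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
The density $f$ of $\mu$ is continuous and positive, and $f(x)\sim c|x|^{-d-\alpha}$ as $|x|\to\infty$. Hence $f(rx+y)/f(x)\to1$ uniformly in $x$ as $(r,y)\to(1,0)$. Let $j=\lceil2\log_mn\rceil$. By scaling,
\[
\PP(s+S_{n-j}\in B_n)=(1+o(1))\,\PP(S_n\in B_n)\qquad\text{uniformly in }|s|\le n^{1/(2\alpha)} .
\]
So a particle of generation $j$ at such a position $s$ has on average $(1+o(1))\,tn\,m^{-j}$ descendants of generation $n$ in $B_n$. This number tends to zero. By Theorem~\ref{thm:sharp}(ii), the particle has such a descendant with probability at least $(1-o(1))\,\kappa t\,m^{-j}$.

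Since $\PP(|S_j|>n^{1/(2\alpha)})\to0$, the number of these particles divided by $m^j$ tends to $W$ in probability. Given the first $j$ generations, their subtrees are independent. By bounded convergence, the probability that $B_n$ is missed is at most $\EE\,e^{-\kappa tW}+o(1)$.
\end{proof}

\end{document}
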